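# A short proof of the Fisher and Wilks expansions in the error-in-operator model

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the error-in-operator model, a signal is recovered from its noisy image under a linear operator which is itself observed with noise. Spokoiny (2025a) derived finite sample Fisher and Wilks expansions and risk bounds for this model from a general theory of smooth perturbed optimization. We give a direct proof based on one exact identity and one explicit test point. It yields all six assertions of the theorem with slightly smaller constants, and it removes one remainder term from the Wilks expansion. One hypothesis needs a correction: as printed, the theorem allows an arbitrarily large metric tensor, and then it is false. The upper bound which we add is necessary for the concavity inequality used in the original proof.

*AMS Subject Classification:* Primary 62F10, 62E17. Secondary 62J05.

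## 1 Introduction

Suppose that an unknown matrix $A^*\in\mathbb R^{q\times p}$ maps a signal $\theta^*\in\mathbb R^p$ to the image $z^*=A^*\theta^*$. We observe square integrable $Z$ and $\hat A$ with $\mathbb EZ=z^*$ and $\mathbb E\hat A=A^*$, and we wish to estimate $\theta^*$. Regression with a random design and instrumental variable regression both have this form. Hoffmann and Reiss (2008) and Trabs (2018) studied nonparametric versions of the problem.

Spokoiny (2025a) treats the image and the operator as nuisance parameters and maximizes a penalized version of

$$
\mathcal L(\upsilon)=-\tfrac12\|Z-z\|^2-\tfrac{\mu^2}{2}\|\hat A-A\|_{\rm Fr}^2-\tfrac12\|z-A\theta\|^2,\qquad \upsilon=(\theta,z,A),
$$

where $\mu>0$. The main result there, Theorem 2.1, gives expansions and risk bounds for the resulting estimator of $\theta^*$. Its proof has two layers. The first establishes strong concavity on a local set and bounds the third and fourth derivatives. The second is the theory of stochastically linear smooth models from Spokoiny (2024), which supplies the concentration, expansion and bias theorems; see also Spokoiny (2025b). Noskov, Puchkin and Spokoiny (2025) analyse the same estimator for random design regression with a ridge penalty, also through local convexity.

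**Contribution of this paper.** We replace both layers by a direct computation, which rests on three observations.

- The only nonlinearity is the product $A\theta$. So the difference of the objective at two points is given by an exact identity, and its single indefinite term is small.
- If the Newton step is adjusted so that the residual $z-A\theta$ changes linearly, the gradient at the new point consists of three explicit products. The identity, written in both directions between this point and a stationary point, gives the Fisher, Wilks and bias bounds together.
- The objective is quadratic in $(z,A)$, so passing to the profile likelihood causes no error.

No concavity region, Taylor remainder or bound on higher derivatives is needed, and no external theorem is used. Section 2.3 compares the hypotheses with the original ones and explains the correction.

**Earlier ideas.** The reduction of both the noise and the bias to a linear perturbation, and the passage from expansions to risk bounds, follow Spokoiny (2024). Estimating the distance to a solution by the gradient after a Newton step is classical; see Ortega and Rheinboldt (1970). Our adjustment of the step is a second-order correction in the sense of Nocedal and Wright (2006, Chapter 15). Expansions which pair the residual with the nonlinear part of the forward map appear in nonlinear Tikhonov regularization; see Ito and Jin (2011). Noskov et al. (2025) localize the global optimizer in their setting, which is the role of Step 3 in Section A.3.

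**Organization of the paper.** Section 2 states the theorem and discusses its conditions. Appendix A contains the whole proof.

## 2 Theoretical guarantees for the error-in-operator model

The parameter space carries the Euclidean norm, with the Frobenius norm in the component $A$. For a matrix, $\|\cdot\|$ without a subscript is the operator norm. Let $G$ and $\mathcal K$ be symmetric positive semidefinite operators on $\mathbb R^p$ and $\mathbb R^{q\times p}$. Put

$$
\mathcal G=\operatorname{block}\{G,0,\mathcal K\},\qquad \mathcal L_{\mathcal G}(\upsilon)=\mathcal L(\upsilon)-\tfrac12\|\mathcal G\upsilon\|^2 .
$$

The estimator, its population counterpart and the truth are

$$
\tilde\upsilon_{\mathcal G}=\operatorname*{argmax}_\upsilon\mathcal L_{\mathcal G}(\upsilon),\qquad
\upsilon^*_{\mathcal G}=\operatorname*{argmax}_\upsilon\mathbb E\mathcal L_{\mathcal G}(\upsilon),\qquad
\upsilon^*=(\theta^*,z^*,A^*).
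$$

### 2.1 Definitions and model conditions

**Information matrix.** Let $F_{\mathcal G}=-\nabla^2\mathbb E\mathcal L_{\mathcal G}(\upsilon^*_{\mathcal G})$. Denote its blocks with respect to $\theta$ and $\eta=(z,A)$ by $F_{\theta\theta},F_{\theta\eta},F_{\eta\theta},F_{\eta\eta}$. The semiparametric information matrix and the profile likelihood are

$$
\Phi=F_{\theta\theta}-F_{\theta\eta}F_{\eta\eta}^{-1}F_{\eta\theta},\qquad
\mathbb L_{\mathcal G}(\theta)=\sup_\eta\mathcal L_{\mathcal G}(\theta,\eta).
$$

**Metric tensor and locality.** Fix a symmetric positive definite matrix $D$ with

$$
A^{*\top}A^*\le D^2\le 2A^{*\top}A^*+4G^2. \tag{2.1}
$$

Define

$$
N=\lambda_{\min}(D^2),\qquad \varepsilon=\frac1{\mu\sqrt N},\qquad \mathcal D=\operatorname{block}\{D,I,\mu I\}.
$$

We assume

$$
\|D\theta^*\|\le\frac{\mu\sqrt N}{10},\qquad \|(A^*_{\mathcal G}-A^*)D^{-1}\|\le\frac1{10}. \tag{2.2}
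$$

These conditions make $F_{\mathcal G}$ positive definite; see Section A.2.

**Conditions on the errors.** The function $\zeta=\mathcal L-\mathbb E\mathcal L$ is affine, with gradient $\nabla\zeta=(0,\,Z-z^*,\,\mu^2(\hat A-A^*))$. Set

$$
\xi=F_{\mathcal G}^{-1}\nabla\zeta,\qquad \beta=F_{\mathcal G}^{-1}\mathcal G^2\upsilon^*,\qquad b=\|\mathcal D\beta\|,\qquad \bar p=\mathbb E\|\mathcal D\xi\|^2 .
$$

Let $V^2=\operatorname{Var}(\nabla\zeta)$, with $V^{-1}$ understood as a pseudo-inverse. The noise condition of Spokoiny (2025a) is the following.

**($\nabla\zeta$)** For positive semidefinite $B$ and $\mathtt x>0$,

$$
\mathbb P\big(\|B^{1/2}V^{-1}\nabla\zeta\|>\mathfrak z(B,\mathtt x)\big)\le3e^{-\mathtt x},\qquad
\mathfrak z^2(B,\mathtt x)=\operatorname{tr}B+2\sqrt{\mathtt x\operatorname{tr}B^2}+2\mathtt x\|B\|.
$$

We use it only for $B=VF_{\mathcal G}^{-1}\mathcal D^2F_{\mathcal G}^{-1}V$, which has the same nonzero eigenvalues as $\operatorname{Var}(\mathcal D\xi)$. With $r=\mathfrak z(\operatorname{Var}(\mathcal D\xi),\mathtt x)$, it shows that the event

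$$
\Omega(\mathtt x)=\{\|\mathcal D\xi\|\le r\}
$$

has probability at least $1-3e^{-\mathtt x}$.

### 2.2 Expansions and risk bounds

**Theorem 2.1.** *Assume $(\nabla\zeta)$, (2.1), (2.2), and $\varepsilon\,(r\vee b)\le1/40$. Then $\tilde\upsilon_{\mathcal G}$ exists and is unique on $\Omega(\mathtt x)$. For any linear mapping $Q$ on $\mathbb R^p$, the following hold with $c_Q=13\,\varepsilon\|QD^{-1}\|$.*

1. *Fisher expansion. On $\Omega(\mathtt x)$,*
$$
\|Q(\tilde\theta_{\mathcal G}-\theta^*_{\mathcal G}-\xi_\theta)\|\le c_Q\|\mathcal D\xi\|^2 .
$$

2. *Wilks expansion. On $\Omega(\mathtt x)$,*
$$
\big|2\mathbb L_{\mathcal G}(\tilde\theta_{\mathcal G})-2\mathbb L_{\mathcal G}(\theta^*_{\mathcal G})-\|\Phi^{1/2}\xi_\theta\|^2\big|\le2\varepsilon\|\mathcal D\xi\|^3 .
$$

3. *Estimation bias.*
$$
\|Q(\theta^*_{\mathcal G}-\theta^*+\beta_\theta)\|\le c_Q\,b^2 .
$$

4. *PAC loss bound. On $\Omega(\mathtt x)$,*
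$$
\|Q(\tilde\theta_{\mathcal G}-\theta^*-\xi_\theta+\beta_\theta)\|\le c_Q\big(\|\mathcal D\xi\|^2+b^2\big).
$$

5. *Risk bound.*
$$
\mathbb E\big\{\|Q(\tilde\theta_{\mathcal G}-\theta^*)\|\,\mathbf 1_{\Omega(\mathtt x)}\big\}\le\mathcal R_Q^{1/2}+c_Q(\bar p+b^2),
$$
*where*
$$
\mathcal R_Q=\mathbb E\big\{\|Q(\xi_\theta-\beta_\theta)\|^2\mathbf 1_{\Omega(\mathtt x)}\big\}\le\operatorname{tr}\operatorname{Var}(Q\xi_\theta)+\|Q\beta_\theta\|^2 .
$$

6. *Squared risk bound. Suppose that $\mathbb E\{\|\mathcal D\xi\|^4\mathbf 1_{\Omega(\mathtt x)}\}\le C_4^2\,\bar p^{\,2}$ and $\alpha_Q=c_Q(C_4\bar p+b^2)/\mathcal R_Q^{1/2}<1$. Then*
$$
(1-\alpha_Q)^2\mathcal R_Q\le\mathbb E\big\{\|Q(\tilde\theta_{\mathcal G}-\theta^*)\|^2\mathbf 1_{\Omega(\mathtt x)}\big\}\le(1+\alpha_Q)^2\mathcal R_Q .
$$

### 2.3 Comparison with the original statement

**Constants.** Spokoiny (2025a) uses $\varkappa=2$ and $\tau_3=4.5\,\varepsilon$. His condition $\varkappa^2\tau_3(r\vee b)<4/9$ reads $\varepsilon(r\vee b)<2/81$, which implies ours. His constants are $3\varkappa^2\tau_3/4=13.5\,\varepsilon$ in place of $13\,\varepsilon$, and $\tau_3/2=2.25\,\varepsilon$ in place of $2\varepsilon$. His Wilks bound also contains a second, nonnegative term. Hence each assertion above implies the corresponding original one.

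**The upper bound on $D$.** The original statement asks only for $D^2\ge A^{*\top}A^*$, while the proof of its Lemma C.3 is carried out for $D^2=A^{*\top}A^*$. Some upper bound is indispensable, as the following example shows.

Take $p=q=\mu=A^*=1$, $\theta^*=0$, $\mathcal G=0$ and $D=100$. Let $Z=\pm t/100$ and $\hat A=1+U$ with $U=\pm t$, where the signs are independent and symmetric. Random signs satisfy $(\nabla\zeta)$, and the other original hypotheses hold for small $t$. Here $\tilde\theta_{\mathcal G}=Z/(1+U)$ and $\xi=(Z,Z,U)$. For $Q=1$, the Fisher remainder is at least $t^2/(100(1+t))$. The asserted bound is at most $13.5\cdot10^{-4}\cdot3t^2<t^2/200$. So the printed expansion fails with probability one.

Condition (2.1) loses no case in which the original argument applies. That argument rests on $-\nabla^2\mathbb E\mathcal L\ge\mathcal D^2/4$ on a set containing $\upsilon^*$. Evaluate this inequality at $\upsilon^*$ in the direction $(\alpha,A^*\alpha/2,0)$. Even with the penalty added to its left side, it gives $\frac12\|A^*\alpha\|^2+\|G\alpha\|^2\ge\frac14\|D\alpha\|^2$. This is the upper bound in (2.1).

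**The local set.** For $\delta_0\le1/10$ and $R=\delta_0\mu\sqrt N$, Section 2.1.2 of Spokoiny (2025a) assumes that

$$
\Upsilon^\circ=\{\|D\theta\|\le R,\ \|z\|\le R,\ \|(A-A^*)D^{-1}\|_{\rm Fr}\le\delta_0\}
$$

contains $\upsilon^*$ and $\upsilon^*_{\mathcal G}$. This implies (2.2). The second inclusion is presented there as a consequence of the first. However, a heavy operator penalty drives $A^*_{\mathcal G}$ to zero, so we keep the second part of (2.2) as a hypothesis. For $\mathcal K=0$ it is automatic; see Remark A.4. The original condition $R\ge\frac32(r\vee b)$ is not needed.

The estimator is defined in that paper as a global maximizer, and is later limited to $\Upsilon^\circ$. On $\Omega(\mathtt x)$ the two versions coincide whenever the restricted maximizer is a stationary point, in particular when it is interior; see Remark A.4. With an active constraint, the expansion can fail. In the example above, take instead $D=\hat A=1$, $\theta^*=R$ and $Z=\theta^*\pm t$. The restricted estimator cannot exceed $\theta^*$. So when $\xi_\theta=t$, the remainder is at least $t$ rather than $O(t^2)$.

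## Appendix A. Error-in-operator model: tools and proof

### A.1 Scaling and an exact identity

Replace $(\theta,z,A)$ by $(\theta/\mu,\ \varepsilon z,\ A/\sqrt N)$ and rescale the data accordingly. Replace $(D,G,\mathcal K)$ by $(D/\sqrt N,\ G/\sqrt N,\ \mathcal K/\mu)$. The result is a model of the same form with $\mu=N=1$. The objective is multiplied by $\varepsilon^2$ and the $\mathcal D$-norm by $\varepsilon$, while $\xi$ and $\beta$ transform like the parameter.

We may therefore assume $\mu=N=\varepsilon=1$. Then $\|\alpha\|\le\|D\alpha\|$ for every $\alpha$, and $\|z^*\|\le\|D\theta^*\|\le0.1$. Write $\delta(A)=\|(A-A^*)D^{-1}\|$.

The *residual* of a point $\upsilon$ is $\rho=z-A\theta$. For a vector $y=(y_\theta,y_z,y_A)$, define

$$
\ell_y(\upsilon)=-\mathbb E\mathcal L_{\mathcal G}(\upsilon)-\langle y,\upsilon\rangle .
$$

Its gradient is

$$
\nabla\ell_y(\upsilon)=\big(G^2\theta-A^\top\rho,\ \ z-z^*+\rho,\ \ (I+\mathcal K^2)A-A^*-\rho\theta^\top\big)-y. \tag{A.1}
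$$

For $u=(\alpha,h,\Delta)$ and $w\in\mathbb R^q$, define $P,S\ge0$ by

$$
P^2=\|h\|^2+\|w\|^2+\|G\alpha\|^2,\qquad S^2=S^2(u,w)=P^2+\|\Delta\|_{\rm Fr}^2+\|\mathcal K\Delta\|_{\rm Fr}^2 .
$$

Take any two points $\upsilon$ and $\upsilon'=\upsilon+u$. The increment of the residual is

$$
w=\rho'-\rho=h-A\alpha-\Delta\theta'=(h-A\alpha-\Delta\theta)-\Delta\alpha .
$$

We have $\frac12\|\rho'\|^2-\frac12\|\rho\|^2=\rho^\top w+\frac12\|w\|^2$, and all other terms of $\ell_y$ are at most quadratic. Hence

$$
\ell_y(\upsilon')-\ell_y(\upsilon)-\langle\nabla\ell_y(\upsilon),u\rangle=\tfrac12S^2(u,w)-\rho^\top\Delta\alpha . \tag{A.2}
$$

Exchanging the two points changes neither $S$ nor $\Delta\alpha$.

### A.2 Two inequalities and the information matrix

**Lemma A.1.** *For all $A$ and $\alpha$,*

$$
(0.7-\delta(A))\,\|D\alpha\|\le\big(\|A\alpha\|^2+2\|G\alpha\|^2\big)^{1/2}. \tag{A.3}
$$

*If $y_\theta=0$ and $Y=z^*+y_z$, then each stationary point of $\ell_y$ satisfies*

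$$
\|\rho\|\le\|Y\|/2,\qquad(0.7-\delta(A))\,\|D\theta\|\le\|Y\| .
$$

*Proof.* For $A=A^*$, inequality (A.3) follows from (2.1). Replacing $A^*$ by $A$ changes its right side by at most $\delta(A)\|D\alpha\|$.

At a stationary point, (A.1) gives $Y=A\theta+2\rho$ and $\rho^\top A\theta=\|G\theta\|^2$. Thus $\|Y\|^2=4\|\rho\|^2+\|A\theta\|^2+4\|G\theta\|^2$, and it remains to apply (A.3). ∎

The next lemma controls the indefinite term in (A.2). No relation between $A$, $\theta$ and $\rho$ is assumed in it.

**Lemma A.2.** *Let $\delta(A)\le0.13$, $\|\theta\|\le0.355$ and $\|\rho\|\le7/80$. For any $u=(\alpha,h,\Delta)$ and $w=h-A\alpha-\Delta\theta$,*

$$
\|D\alpha\|\le\tfrac52P+\tfrac58\|\Delta\|_{\rm Fr}\le2.6\,S,\qquad|\rho^\top\Delta\alpha|\le S^2/6 .
$$

*In particular, $S=0$ only for $u=0$.*

*Proof.* Put $d=\|\Delta\|_{\rm Fr}$, so that $P^2+d^2\le S^2$. Insert $A\alpha=h-w-\Delta\theta$ into (A.3):

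$$
0.57\,\|D\alpha\|\le\big(\|h-w\|^2+2\|G\alpha\|^2\big)^{1/2}+0.355\,d\le\sqrt2\,P+0.355\,d .
$$

This and the Cauchy–Schwarz inequality give the first claim. Then

$$
|\rho^\top\Delta\alpha|\le\tfrac7{80}\big(\tfrac52Pd+\tfrac58d^2\big)\le\tfrac7{80}\cdot\tfrac{15}8S^2\le S^2/6 .\qquad∎
$$

From now on, write $\upsilon_0=\upsilon^*_{\mathcal G}$. This is a stationary point of $\ell_0$, so (2.2) and Lemma A.1 give

$$
\delta(A_0)\le0.1,\qquad\|\rho_0\|\le1/20,\qquad\|D\theta_0\|\le1/6 . \tag{A.4}
$$

Differentiate (A.1) at $\upsilon_0$. With $w=h-A_0\alpha-\Delta\theta_0$, we obtain

$$
F_{\mathcal G}u=\big(G^2\alpha-A_0^\top w-\Delta^\top\rho_0,\ \ h+w,\ \ (I+\mathcal K^2)\Delta-w\theta_0^\top-\rho_0\alpha^\top\big), \tag{A.5}
$$

$$
\langle F_{\mathcal G}u,u\rangle=S^2(u,w)-2\rho_0^\top\Delta\alpha . \tag{A.6}
$$

By Lemma A.2, the last expression is at least $\frac23S^2$. So $F_{\mathcal G}$ is positive definite.

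### A.3 The effect of a linear perturbation

Call a point *moderate* if $\|\theta\|\le0.355$ and $\|\rho\|\le7/80$.

**Proposition A.3.** *Let $s=F_{\mathcal G}^{-1}y$ and $\sigma=\|\mathcal Ds\|\le1/40$. Then $\ell_y$ has at most one moderate stationary point $\upsilon'$, and such a point satisfies*

$$
\|D(\theta'-\theta_0-s_\theta)\|\le13\,\sigma^2,\qquad
\big|2\ell_y(\upsilon_0)-2\ell_y(\upsilon')-\langle y,s\rangle\big|\le2\sigma^3 . \tag{A.7}
$$

*If $y_\theta=0$, then $\ell_y$ attains its global minimum, and every minimizer is moderate.*

*Proof.* **Step 1: the test point.** Put

$$
w_s=s_z-A_0s_\theta-s_A\theta_0,\qquad c=s_As_\theta,\qquad\upsilon_1=\upsilon_0+s+(0,c,0).
$$

The shift by $c$ gives $\rho_1=\rho_0+w_s$ exactly. Since $\nabla\ell_0(\upsilon_0)=0$ and $y=F_{\mathcal G}s$, subtracting (A.5) from the increment of (A.1) leaves

$$
g:=\nabla\ell_y(\upsilon_1)=\big(-s_A^\top w_s,\ \ c,\ \ -w_ss_\theta^\top\big). \tag{A.8}
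$$

Next apply (A.2) from $\upsilon_0$ to $\upsilon_1$. Use $\nabla\ell_y(\upsilon_0)=-y$, the relation $y_z=s_z+w_s$ from (A.5), and (A.6):

$$
\begin{aligned}
2\ell_y(\upsilon_1)-2\ell_y(\upsilon_0)
&=-2\langle y,s\rangle-2y_z^\top c+S^2(s,w_s)+2s_z^\top c+\|c\|^2-2\rho_0^\top c\\
&=-\langle y,s\rangle-2w_s^\top c+\|c\|^2 .
\end{aligned}\tag{A.9}
$$

By (2.1) and (A.4), $\|w_s\|\le\|s_z\|+1.1\|Ds_\theta\|+\frac16\|s_A\|_{\rm Fr}$. Therefore

$$
\|w_s\|\le1.5\,\sigma,\qquad\|y_z\|\le2.3\,\sigma,\qquad\|c\|\le\sigma^2/2,\qquad\|s_A\|_{\rm Fr}\|w_s\|\le0.85\,\sigma^2 . \tag{A.10}
$$

The first three bounds follow from the Cauchy–Schwarz inequality and $2ab\le a^2+b^2$. The last one uses $x_3(x_1+1.1x_2)\le0.85(x_1^2+x_2^2)+0.65x_3^2$. Together with (A.4), we get $\delta(A_1)\le1/8$ and $\|\rho_1\|\le7/80$.

**Step 2: comparison with a stationary point.** Let $\upsilon'$ be a moderate stationary point. Put

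$$
u=(\alpha,h,\Delta)=\upsilon'-\upsilon_1,\qquad w=\rho'-\rho_1=h-A_1\alpha-\Delta\theta' .
$$

Lemma A.2 applies to both triples $(A_1,\theta',\rho_1)$ and $(A_1,\theta',\rho')$. So (A.2), written in both directions, gives

$$
\ell_y(\upsilon')-\ell_y(\upsilon_1)\ge\langle g,u\rangle+S^2/3,\qquad
\ell_y(\upsilon_1)-\ell_y(\upsilon')\ge S^2/3 . \tag{A.11}
$$

By (A.8), (A.10) and Lemma A.2,

$$
|\langle g,u\rangle|\le\sigma^2\big(0.85\|D\alpha\|+0.5\|h\|+1.5\|\Delta\|_{\rm Fr}\big)
\le\sigma^2\big(\tfrac{21}8P+\tfrac{65}{32}\|\Delta\|_{\rm Fr}\big)\le\tfrac{10}3\sigma^2S .
$$

Adding the two inequalities (A.11) yields $S\le5\sigma^2$. Hence $\|D\alpha\|\le13\sigma^2$, which is the first bound in (A.7).

The same two inequalities give

$$
0\le2\ell_y(\upsilon_1)-2\ell_y(\upsilon')\le\tfrac{20}3\sigma^2S-\tfrac23S^2\le\tfrac{50}3\sigma^4 .
$$

By (A.9) and (A.10), the left side of the second bound in (A.7) is thus at most $1.5\,\sigma^3+(\frac14+\frac{50}3)\sigma^4\le2\sigma^3$.

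Finally, $\delta(A')\le1/8+5\sigma^2\le0.13$. So (A.11) also holds between any two moderate stationary points, now with $g=0$. This forces $S=0$, and the two points coincide.

**Step 3: the global minimum.** Let $y_\theta=0$. Put $Y=z^*+y_z$ and $\bar A=(I+\mathcal K^2)^{-1}(A^*+y_A)$. By (A.10), $\|Y\|\le0.1575$. Up to an additive constant, $2\ell_y(\upsilon)$ equals

$$
\|Y-z\|^2+\|z-A\theta\|^2+\|G\theta\|^2+\|(I+\mathcal K^2)^{1/2}(A-\bar A)\|_{\rm Fr}^2 . \tag{A.12}
$$

At the point $(0,Y/2,\bar A)$ this sum is $\|Y\|^2/2$. It therefore suffices to minimize over the closed set $\mathcal S$ on which the sum is at most $\|Y\|^2/2$. On this set, $\|A-\bar A\|_{\rm Fr}\le\|Y\|/\sqrt2\le0.112$.

The last component of (A.8) reads $(I+\mathcal K^2)(A_1-\bar A)=\rho_1\theta_1^\top-w_ss_\theta^\top$. Hence

$$
\|A_1-\bar A\|_{\rm Fr}\le\tfrac7{80}\big(\tfrac16+\tfrac1{40}\big)+1.5\,\sigma^2\le0.018 .
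$$

Thus $\delta(A)\le0.125+0.018+0.112=0.255$ on $\mathcal S$.

By (A.12), the quantities $A$, $z$, $A\theta$ and $G\theta$ are bounded on $\mathcal S$. By (A.3), so is $\theta$. Hence $\mathcal S$ is compact and the minimum is attained. At any minimizer, Lemma A.1 gives $\|\rho\|\le\|Y\|/2\le7/80$ and $\|D\theta\|\le0.1575/0.445\le0.355$. ∎

### A.4 Proof of Theorem 2.1

We use $\|Qv\|\le\|QD^{-1}\|\,\|Dv\|$ throughout.

**Assertions 1 and 3.** For $y=\nabla\zeta$, we have $y_\theta=0$, $s=\xi$ and $\ell_y=-\mathcal L_{\mathcal G}+\text{const}$. On $\Omega(\mathtt x)$, Proposition A.3 gives the existence and uniqueness of $\tilde\upsilon_{\mathcal G}$ and assertion 1.

For $y=\mathcal G^2\upsilon^*$, we have $s=\beta$. The point $\upsilon^*$ has zero residual and $\|\theta^*\|\le0.1$, so it is moderate. By (A.1), it is stationary for $\ell_y$. The first bound in (A.7) gives assertion 3.

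**Assertion 2.** Take $y=\nabla\zeta$ again. The second bound in (A.7) says

$$
\big|2\mathbb L_{\mathcal G}(\tilde\theta_{\mathcal G})-2\mathcal L_{\mathcal G}(\upsilon_0)-\langle y,\xi\rangle\big|\le2\|\mathcal D\xi\|^3 .
$$

The function $\eta\mapsto\mathcal L_{\mathcal G}(\theta_0,\eta)$ is quadratic, with Hessian $-F_{\eta\eta}$ and gradient $y_\eta$ at $\eta_0$. Therefore

$$
2\mathbb L_{\mathcal G}(\theta_0)-2\mathcal L_{\mathcal G}(\upsilon_0)=y_\eta^\top F_{\eta\eta}^{-1}y_\eta .
$$

Since $y_\eta=F_{\eta\theta}\xi_\theta+F_{\eta\eta}\xi_\eta$, completing the square gives

$$
\langle y,\xi\rangle=\langle F_{\mathcal G}\xi,\xi\rangle=\|\Phi^{1/2}\xi_\theta\|^2+y_\eta^\top F_{\eta\eta}^{-1}y_\eta .
$$

These three relations prove assertion 2.

**Assertions 4–6.** Assertion 4 follows from 1 and 3 by the triangle inequality. Put

$$
X=\|Q(\tilde\theta_{\mathcal G}-\theta^*)\|\,\mathbf 1_{\Omega(\mathtt x)},\qquad X_0=\|Q(\xi_\theta-\beta_\theta)\|\,\mathbf 1_{\Omega(\mathtt x)} .
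$$

Then $\mathbb EX_0^2=\mathcal R_Q$, and assertion 4 gives $|X-X_0|\le c_Q(\|\mathcal D\xi\|^2+b^2)\mathbf 1_{\Omega(\mathtt x)}$.

Taking expectations and using $\mathbb EX_0\le\mathcal R_Q^{1/2}$ proves the risk bound in assertion 5. The bound on $\mathcal R_Q$ follows by dropping the indicator, since $\mathbb E\xi=0$. Minkowski's inequality gives

$$
\big|(\mathbb EX^2)^{1/2}-\mathcal R_Q^{1/2}\big|\le c_Q(C_4\bar p+b^2)=\alpha_Q\mathcal R_Q^{1/2},
$$

which is assertion 6. ∎

**Remark A.4.** Two claims of Section 2.3 follow from the same argument.

- If $\mathcal K=0$, use (A.12) with $y=0$ and $\bar A=A^*$. Comparison with the point $(0,z^*/2,A^*)$ gives $\|A^*_{\mathcal G}-A^*\|_{\rm Fr}\le\|z^*\|/\sqrt2<0.1$. So the second part of (2.2) follows from the first.
- On $\Omega(\mathtt x)$, a stationary point of $\mathcal L_{\mathcal G}$ in $\Upsilon^\circ$ has $\|\theta\|\le0.1$, and $\|\rho\|\le\|Y\|/2\le7/80$ by Lemma A.1. It is moderate, so it equals $\tilde\upsilon_{\mathcal G}$.

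**Remark A.5 (truncation penalties).** Infinite penalty coefficients restrict the parameter to a subspace $\mathcal V$, which leaves $z$ free. Let $\mathcal G$ denote the finite part of the penalty, and require the upper bound in (2.1) only on the $\theta$-component of $\mathcal V$. The stationarity equations, the equation $F_{\mathcal G}s=y$ and (A.8) are then read modulo $\mathcal V^\perp$, with $\xi\in\mathcal V$ and $\beta\in\upsilon^*+\mathcal V$. In both applications the increment $u$ of Step 2 lies in $\mathcal V$, and (A.9) is needed only for $s=\xi$. With $\bar A$ and $\eta$ taken within $\mathcal V$, the proof is unchanged.
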